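\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\N{{\mathbb{N}}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\T{{\mathbb{T}}}
\def\MM{{\mathcal{M}}}
\def\HH{{\mathcal{H}}}

\title[An uncertainty principle for Fourier multipliers]{A Short Proof of an Uncertainty Principle for Fourier Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Nitzan, Northington and Powell restricts the exponents $q$ for which the reciprocal of a Sobolev function with a zero can be a $(2,q)$--multiplier. We give a short proof that includes the critical exponent and the sharpness statement. The zero is used only to say that a sequence has sum zero, so that convolution with it nearly annihilates a wide tent. No H\"older estimate or fractional Sobolev embedding is needed. We also give short proofs of versions for anisotropic spaces, for $W^{s,r}$, and for zero sets of positive Hausdorff measure, and we deduce the critical Balian--Low theorem for exact $(C_q)$--systems.
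\end{abstract}

\maketitle

\section{Introduction}

Let $2\le q\le\infty$. The class $\MM_2^q$ of \emph{$(2,q)$--multipliers} consists of those $u\in L^2(\T^d)$ for which there is a constant $C$ with
\begin{equation}\label{mult}
\|\widehat{uf}\|_{\ell^q(\Z^d)}\le C\|f\|_{L^2(\T^d)},\qquad f\in L^2(\T^d).
\end{equation}
Multipliers between spaces with different exponents are classical, see L.~H\"ormander \cite{H}. For $q>2$ they may be unbounded. In \cite{N}, M.~Northington, in joint work with S.~Nitzan and A.~Powell, asked how smooth $w$ can be if it has a zero and $1/w\in\MM_2^q$. The purpose of this paper is to give a simpler proof of their answer.

\subsection{Restrictions on $(2,q)$--multipliers}

\subsubsection{A single zero}
The space $W^{s,2}(\T^d)$ consists of the functions $w\in L^2(\T^d)$ with $\sum_k|k|^{2s}|\widehat w(k)|^2<\infty$. If $s>d/2$, then $\widehat w\in\ell^1$ by the Cauchy--Schwarz inequality, and we identify $w$ with the sum of its Fourier series. The main theorem of \cite{N} is the following, where $d/0=\infty$.

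\begin{theorem}[{\cite[Theorem 1.1]{N}}]\label{main}
Let $\frac d2<s\le d$, and let $w\in W^{s,2}(\T^d)$ have a zero.
\begin{itemize}
\item[i.] If $s<\frac d2+1$, then $1/w\notin\MM_2^q$ for $2\le q\le\frac d{d-s}$. Conversely, for each $q>\frac d{d-s}$, some function in $W^{s,2}(\T^d)$ has a zero and has its reciprocal in $\MM_2^q$.
\item[ii.] If $s=\frac d2+1$, then $1/w\notin\MM_2^q$ for $2\le q<\frac{2d}{d-2}$.
\end{itemize}
\end{theorem}

The proof in \cite{N} tests the multiplier on a small cube around the zero. The work lies in a H\"older estimate for $w$ whose constant tends to zero with the cube \cite[Theorem 2.5]{N}. That estimate rests on the Slobodeckij description of $W^{s,2}$, a Campanato--type lemma and, for $s\ge1$, the fractional Sobolev embedding theorem. The embedding theorem is used again for sharpness. We are not aware of a later proof.

We keep the idea of testing at one scale at a time, but work on $\Z^d$ and make no pointwise estimate of $w$. If $w(0)=0$, then $a=\widehat w$ has sum zero, so for every finitely supported sequence $b$,
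\begin{equation}\label{identity}
a*b=\sum_{k\ne0}a_k\big(b(\cdot-k)-b\big).
\end{equation}
For a tent $b$ of width $N$, the triangle inequality in \eqref{identity} gives $\|a*b\|_{\ell^2}=o(N^{d-s})$, whereas $\|b\|_{\ell^q}\gtrsim N^{d/q}$. The little $o$, which settles the critical exponent, comes from weak convergence in $\ell^2$. For sharpness we write down a Fourier series whose regularity can be read off from its coefficients.

The use of \eqref{identity} with an almost invariant $b$ is borrowed from the classical proofs of Wiener's lemma and of spectral synthesis for points, see \cite[Section 2.6]{R}. The closest step in \cite{N} is Theorem 2.11 there. It obtains an anisotropic H\"older estimate from the Cauchy--Schwarz inequality, with a frequency cutoff adapted to the tail of $\widehat w$.

\subsubsection{Other Sobolev spaces and larger zero sets}
Let $\Sigma(w)$ be the set of points $x$ such that the average of $|w|$ over $x+[-\tau,\tau]^d$ tends to zero with $\tau$. Let $\HH^\sigma$ denote Hausdorff measure, so that $\HH^0$ is counting measure.

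\begin{theorem}\label{general}
Let $1\le r<\infty$ and $0\le\sigma<d$, and suppose that $\alpha=s-\frac{d-\sigma}r$ lies in $(0,1)$. Let $w\in W^{s,r}(\T^d)$ satisfy $\HH^\sigma(\Sigma(w))>0$.
\begin{itemize}
\item[i.] If $2\le q\le\infty$ and $\frac d2-\frac dq\le\alpha$, then $1/w\notin\MM_2^q$.
\item[ii.] If $\alpha\ge\frac{d-\sigma}2$, then $1/w\notin L^2(\T^d)$.
\end{itemize}
Conversely, for any $s>0$ and $q>2$ with $\frac d2-\frac dq>s-\frac dr$, some continuous function in $W^{s,r}(\T^d)$ has a zero and has its reciprocal in $\MM_2^q$.
\end{theorem}

For $\sigma=0$ this contains \cite[Theorem 3.1]{N}, whose case $s=d/r+1$ follows by lowering $s$. For $r=2$ and $s\le1$ it contains \cite[Theorem 1.5]{N}. It also gives \cite[Theorem 3.3]{N} for $\alpha<1$; we do not address the assertions of that theorem for $\alpha\ge1$.

For $s\le 1$, part (ii) is due to H.~Jiang and F.~Lin \cite{JL} and A.~Schikorra \cite{S}. For $\sigma>0$, the proof of part (i) in \cite{N} relies on their Poincar\'e inequality for large zero sets, which is applied to a closed subset of $\Sigma(w)$ obtained from the theory of Souslin sets. Our proof uses only averages over dyadic cubes.

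\subsection{An application to time--frequency analysis}
For $g\in L^2(\R)$, let $G(g)$ be the system of functions $g_{m,n}(x)=e^{2\pi imx}g(x-n)$, $m,n\in\Z$. It is an \emph{exact $(C_q)$--system} if it is complete in $L^2(\R)$ and
\[
\|b\|_{\ell^q}\le C\Big\|\sum b_{m,n}g_{m,n}\Big\|_{L^2(\R)}
\]
for all finitely supported $b$, see \cite[Theorem 3]{NO}. Write $q'=q/(q-1)$.

\begin{theorem}[{\cite[Theorem 1.11]{N}}]\label{gabor}
Let $2<q<\infty$ and $t\ge4/q'$. If $G(g)$ is an exact $(C_q)$--system, then
\begin{equation}\label{blt}
\int_\R|x|^t|g(x)|^2\,dx+\int_\R|\xi|^t|\widehat g(\xi)|^2\,d\xi=\infty.
\end{equation}
\end{theorem}

S.~Nitzan and J.--F.~Olsen \cite{NO} had proved this for $t>4/q'$, and had shown that it fails for $t<4/q'$.

\subsection{Outline of the paper}
Sections \ref{sec:sob} and \ref{sec:proof} contain the complete proof of Theorem \ref{main}. Section \ref{sec:ext} treats the anisotropic case and Theorem \ref{general}, and Section \ref{sec:gabor} treats Theorem \ref{gabor}. The results of \cite{N} on matrix valued multipliers and shift--invariant spaces are not revisited.

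\section{Sobolev spaces}\label{sec:sob}

\subsection{Notations}
Points of $\T^d$ are represented in $[-\frac12,\frac12)^d$, and $\widehat f(k)=\int_{\T^d}f(x)e^{-2\pi i\langle k,x\rangle}dx$. Constants implied by $\lesssim$ and $\gtrsim$ may depend on the exponents and on the given function, but not on the scale or the point under consideration.

\subsection{The tent estimate}
For $x_0\in\T^d$ and $N\in\N$, put
\[
b_N(n)=\max\Big(1-\frac{|n|}N,\,0\Big),\qquad p_N(x)=\sum_{n\in\Z^d}b_N(n)e^{2\pi i\langle n,x-x_0\rangle}.
\]
Since $b_N(n)\ge\frac12$ for $|n|\le N/2$, we have
\begin{equation}\label{lower}
\|\widehat{p_N}\|_{\ell^q}=\|b_N\|_{\ell^q}\gtrsim N^{d/q},\qquad 2\le q\le\infty.
\end{equation}

\begin{lemma}\label{tent}
Let $\frac d2<s<\frac d2+1$. If $w\in W^{s,2}(\T^d)$ and $w(x_0)=0$, then $\|wp_N\|_{L^2}=o(N^{d-s})$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Let $a_k=\widehat w(k)e^{2\pi i\langle k,x_0\rangle}$. Then $\sum a_k=w(x_0)=0$, so \eqref{identity} holds. The difference $b_N(\cdot-k)-b_N$ is nonzero at $\lesssim N^d$ points, and its modulus is at most $\min(1,|k|/N)$. Hence
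\[
\|wp_N\|_{L^2}=\|a*b_N\|_{\ell^2}\lesssim N^{d/2}\sum_{k\ne0}|a_k|\min\Big(1,\frac{|k|}N\Big)=N^{d-s}\sum_{k\ne0}c(k)\varphi_N(k),
\]
where $c(k)=|k|^s|a_k|$ belongs to $\ell^2$ and
\[
\varphi_N(k)=N^{s-d/2}|k|^{-s}\min(1,|k|/N).
\]
Since $2s-2<d<2s$,
\[
\|\varphi_N\|_{\ell^2}^2=N^{2s-d-2}\sum_{0<|k|\le N}|k|^{2-2s}+N^{2s-d}\sum_{|k|>N}|k|^{-2s}\lesssim1.
\]
For fixed $k$ we have $\varphi_N(k)\lesssim N^{s-d/2-1}\to0$. A bounded sequence in $\ell^2$ that tends to zero in each coordinate tends to zero weakly, so $\sum c(k)\varphi_N(k)\to0$.
\end{proof}

\subsection{An auxiliary construction}
The following function takes the place of the truncated power of $|x|$ in \cite[Proposition 2.12]{N}. For $\gamma>0$, let
\[
w_\gamma(x)=\sum_{k\ne0}\frac{\sin^2(\pi\langle k,x\rangle)}{|k|^{d+\gamma}}.
\]

\begin{proposition}\label{example}
The function $w_\gamma$ vanishes at $0$, belongs to $W^{s,2}(\T^d)$ for $s<\frac d2+\gamma$, and satisfies $w_\gamma(x)\gtrsim|x|^\gamma$.
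\end{proposition}

\begin{proof}
Clearly $w_\gamma(0)=0$. The second claim holds because $\widehat{w_\gamma}(k)=-\frac12|k|^{-d-\gamma}$ for $k\ne0$. As $w_\gamma$ is continuous and positive on $\T^d\setminus\{0\}$, it is enough to prove the third for $0<|x|\le\frac12$. Put $R=1/(2|x|)\ge 1$. For $|k|\le R$ we have $|\sin(\pi\langle k,x\rangle)|\ge2|\langle k,x\rangle|$. By the symmetry of $\Z^d$ under sign changes and permutations of the coordinates,
\[
w_\gamma(x)\ge\frac4{R^{d+\gamma}}\sum_{|k|\le R}\langle k,x\rangle^2=\frac{4|x|^2}{d\,R^{d+\gamma}}\sum_{|k|\le R}|k|^2\gtrsim R^{-\gamma}.\qedhere
\]
\end{proof}

\section{A proof for Theorem \ref{main}}\label{sec:proof}

Let $s<\frac d2+1$, let $w(x_0)=0$, and suppose that $u=1/w\in\MM_2^q$. Apply \eqref{mult} to $f=wp_N$. By \eqref{lower} and Lemma \ref{tent},
\[
N^{d/q}\lesssim\|\widehat{p_N}\|_{\ell^q}\lesssim\|wp_N\|_{L^2}=o(N^{d-s}).
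\]
Therefore $d/q<d-s$, which is the first assertion of (i).

For the converse, let $q>\frac d{d-s}$, choose $\gamma$ with $s-\frac d2<\gamma<\frac d2-\frac dq$, and let $u=1/w_\gamma$. By Proposition \ref{example}, $w_\gamma$ lies in $W^{s,2}(\T^d)$, has a zero, and $u\lesssim|x|^{-\gamma}$. Thus $u\in L^p(\T^d)$, where $\frac1p=\frac12-\frac1q$. As in \cite{N,NO}, the Hausdorff--Young and H\"older inequalities give
\begin{equation}\label{HY}
\|\widehat{uf}\|_{\ell^q}\le\|uf\|_{L^{q'}}\le\|u\|_{L^p}\|f\|_{L^2},
\end{equation}
so $u\in\MM_2^q$.

For (ii), given $2\le q<\frac{2d}{d-2}$, choose $s'\in(\frac d2,\frac d2+1)$ with $q\le\frac d{d-s'}$. Then $w\in W^{s',2}(\T^d)$, and (i) applies. \qed

\section{Further extensions of the multiplier result}\label{sec:ext}

\subsection{The anisotropic case}
Here we only need to change the shape of the tent. Given $s_1,\dots,s_d>0$, put
\[
\rho(k)=\max_i|k_i|^{s_i},\qquad \ell=\sum_i\frac1{s_i},\qquad\theta=1-\frac\ell2,\qquad\kappa=\min_i\frac1{s_i}.
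\]

\begin{theorem}[{\cite[Theorem 3.4]{N}}]
Suppose that $0<\theta<\kappa$, that $\rho\,\widehat w\in\ell^2(\Z^d)$, and that $w$ has a zero. If $1/w\in\MM_2^q$, then $\ell/q<\ell-1$.
\end{theorem}

\begin{proof}
For $R\ge1$ there are $\lesssim R^\ell$ points with $\rho(k)\le R$. Since $\ell<2$, it follows that $\widehat w\in\ell^1$. Define $p_N$ as before, using
\[
b_N(n)=\max\Big(1-\max_i\frac{|n_i|}{N^{1/s_i}},\,0\Big).
\]
Then $\|b_N\|_{\ell^q}\gtrsim N^{\ell/q}$. The difference $b_N(\cdot-k)-b_N$ is nonzero at $\lesssim N^\ell$ points, and its modulus is at most $\min(1,\rho(k)/N)^\kappa$. So \eqref{mult} and \eqref{identity} give
\[
N^{\ell/q}\lesssim N^{\ell-1}\sum_{k\ne0}\rho(k)|\widehat w(k)|\varphi_N(k),\qquad\varphi_N(k)=\frac{N^\theta}{\rho(k)}\min\Big(1,\frac{\rho(k)}N\Big)^\kappa.
\]
Summing over the shells $2^j\le\rho(k)<2^{j+1}$, we get
\[
\|\varphi_N\|_{\ell^2}^2\lesssim\sum_{j\ge0}(N/2^j)^{2\theta}\min(1,2^j/N)^{2\kappa}\lesssim1.
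\]
Also $\varphi_N(k)\to0$ for each $k$. Hence $\varphi_N\to0$ weakly, and $N^{\ell/q}=o(N^{\ell-1})$.
\end{proof}

\subsection{Averages over dyadic cubes}
For the spaces $W^{s,r}$ we work on $\T^d$ instead. Write $s=n+\delta$, with $n\ge0$ an integer and $0<\delta\le1$. A function $w\in W^{n,r}(\T^d)$ belongs to $W^{s,r}(\T^d)$ if, for each of its partial derivatives $f$ of order $n$, the function
\begin{equation}\label{energy}
G_f(y)=\begin{cases}|\nabla f(y)|^r,&\delta=1,\\[4pt] \displaystyle\int_{\T^d}\frac{|f(y+h)-f(y)|^r}{|h|^{d+\delta r}}\,dh,&\delta<1,\end{cases}
\end{equation}
is integrable. For $r=2$ this agrees with the earlier definition.

For $j\ge1$, let $Q_j=Q_j(x)$ be the half--open dyadic cube of side $2^{-j}$ that contains $x$. The next lemma is standard, see \cite[Section 2.4.3]{EG}. We include its proof.

\begin{lemma}\label{density}
If $0\le\sigma<d$ and $0\le G\in L^1(\T^d)$, then $\int_{Q_j(x)}G=o(2^{-j\sigma})$ for $\HH^\sigma$--almost every $x$.
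\end{lemma}

\begin{proof}
Fix $\lambda>0$, and call a dyadic cube $Q$ heavy if $\int_QG>\lambda\,\mathrm{side}(Q)^\sigma$. Let $E$ be the set of points that lie in infinitely many heavy cubes. The maximal cubes among the heavy ones of side at most $2^{-m}$ are disjoint and cover $E$. If $U_m$ is their union, then
\[
\sum\mathrm{side}(Q)^\sigma\le\lambda^{-1}\int_{U_m}G,\qquad\text{and so}\qquad|U_m|\le2^{-m(d-\sigma)}\lambda^{-1}\|G\|_{L^1}.
\]
Thus $|U_m|\to0$, the sums on the left tend to zero, and $\HH^\sigma(E)=0$. Now take the union over $\lambda=1,\frac12,\frac13,\dots$.
\end{proof}

Put
\[
A_jf=\frac1{|Q_j|}\int_{Q_j}|f|,\qquad O_jf=\frac1{|Q_j|^2}\int_{Q_j}\int_{Q_j}|f(y)-f(z)|\,dy\,dz.
\]
We use two inequalities,
\begin{equation}\label{two}
|A_jf-A_{j+1}f|\le2^dO_jf,\qquad O_jf\lesssim2^{-j}A_j(\nabla f).
\end{equation}
The first holds because $Q_{j+1}\subset Q_j$. The second is the usual Poincar\'e inequality for $f\in W^{1,1}$. The telescoping of averages in the next proof goes back to S.~Campanato \cite{C}, and is also used at points of $\Sigma(w)$ in \cite{S}.

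\begin{proposition}\label{decay}
Let $r,\sigma,s,\alpha$ be as in Theorem \ref{general}, and let $w\in W^{s,r}(\T^d)$. Then $A_jw=o(2^{-j\alpha})$ at $\HH^\sigma$--almost every $x\in\Sigma(w)$.
\end{proposition}

\begin{proof}
Let $f$ be a derivative of $w$ of order $n$. H\"older's inequality, together with \eqref{two} if $\delta=1$, gives
\[
(O_jf)^r\lesssim2^{j(d-\delta r)}\int_{Q_j}G_f.
\]
By Lemma \ref{density}, at $\HH^\sigma$--almost every $x$ the following statement holds for $m=n$:
\begin{equation}\label{claim}
O_jf=o(2^{j(m-\alpha)})\quad\text{for every derivative $f$ of $w$ of order $m$}.
\end{equation}
Fix such an $x\in\Sigma(w)$. Suppose that \eqref{claim} holds for some $m\ge1$. Since $m>\alpha$, summing the first inequality in \eqref{two} over the indices below $j$ gives $A_jf=o(2^{j(m-\alpha)})$. The second inequality then gives \eqref{claim} for $m-1$. By induction, $O_jw=o(2^{-j\alpha})$.

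Finally, $A_jw\to0$ because $x\in\Sigma(w)$. Since $\alpha>0$,
\[
A_jw\le2^d\sum_{i\ge j}O_iw=o(2^{-j\alpha}).\qedhere
\]
\end{proof}

\subsection{A proof for Theorem \ref{general}}
We may assume that $u=1/w\in L^2(\T^d)$, since otherwise both (i) and (ii) hold. By Jensen's inequality, $A_j(u^2)\ge(A_jw)^{-2}$. So Proposition \ref{decay} shows that
\begin{equation}\label{blowup}
2^{j(d-2\alpha)}\int_{Q_j(x)}|u|^2\longrightarrow\infty
\end{equation}
for all $x$ in a set of positive $\HH^\sigma$--measure. In case (ii) we have $d-2\alpha\le\sigma$, and \eqref{blowup} contradicts Lemma \ref{density} with $G=|u|^2$.

For (i), suppose that $u\in\MM_2^q$, and put $h=|u|^2\chi_{Q_j}$. For $|k|\le2^j/(6\sqrt d)$, the phase $2\pi\langle k,y\rangle$ varies by at most $\pi/3$ on $Q_j$, so $|\widehat h(k)|\ge\frac12\int h$. Applying \eqref{mult} to $f=\overline u\chi_{Q_j}$, we obtain
\[
2^{jd/q}\int h\lesssim\Big(\int h\Big)^{1/2},\qquad\text{that is,}\qquad\int_{Q_j}|u|^2\lesssim2^{-2jd/q}.
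\]
Since $d-2\alpha\le2d/q$, this contradicts \eqref{blowup}.

For the converse, choose $\gamma$ with $\max(0,s-\frac dr)<\gamma<\frac d2-\frac dq$. Let $\eta$ be smooth and supported in $\{|x|<\frac12\}$, with $0\le\eta\le1$ and $\eta(0)=1$. Let $\eta_j$ be the periodization of $\eta(2^jx)$, and put
\[
w=\sum_{j\ge0}2^{-j\gamma}(1-\eta_j).
\]
Then $w$ is continuous and $w(0)=0$. For $x\neq0$, the first term with $2^j|x|\ge\frac12$ shows that $w(x)\gtrsim|x|^\gamma$. Hence $1/w\in\MM_2^q$ by \eqref{HY}. A derivative $f$ of $\eta_j$ of order $m$ satisfies
\[
\|f\|_{L^r}\lesssim2^{j(m-d/r)},\qquad\|f(\cdot+h)-f\|_{L^r}\lesssim2^{j(m-d/r)}\min(1,2^j|h|).
\]
By \eqref{energy}, $\|\eta_j\|_{W^{s,r}}\lesssim2^{j(s-d/r)}$, so the series for $w$ converges in $W^{s,r}(\T^d)$. \qed

\section{Applications to Time--Frequency Analysis: Gabor Systems}\label{sec:gabor}

We pass to the torus as in \cite{N,NO}, by means of the Zak transform
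\[
Zg(x,y)=\sum_{k\in\Z}g(x-k)e^{2\pi iky}.
\]
Three known facts are needed.
\begin{itemize}
\item[(a)] $Z$ is unitary from $L^2(\R)$ onto $L^2([0,1]^2)$, the function $|Zg|$ is $\Z^2$--periodic, and $Zg_{m,n}=e^{2\pi i(mx-ny)}Zg$ \cite[Chapter 8]{Gr}.
\item[(b)] If $Zg$ is continuous on $\R^2$, then it has a zero \cite[Section 8.4]{Gr}.
\item[(c)] If both integrals in \eqref{blt} are finite, then $\psi Zg\in W^{t/2,2}(\R^2)$ for every $\psi\in C_c^\infty(\R^2)$; see \cite{Ga} and \cite[Lemma 5]{NO}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{gabor}]
Suppose that both integrals are finite. We may take $t=4/q'$, so that $s=t/2$ lies in $(1,2)$ and $2-s=2/q$. By (c), $Zg$ is continuous. By (a) and (b), it is bounded and has a zero $x_0$.

Choose a smooth $\psi$ supported in the disc of radius $\frac14$ about $x_0$, with $\psi(x_0)=1$. Let $w_1$ be the periodization of $\psi Zg$, and let $1-w_2$ be that of $\psi$. Then $w_1$ and $w_2$ belong to $W^{s,2}(\T^2)$ and vanish at $x_0$, and $|Zg|\lesssim|w_1|+|w_2|$. By \eqref{lower}, the $(C_q)$ inequality combined with (a), and Lemma \ref{tent},
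\[
N^{2/q}\lesssim\|\widehat{p_N}\|_{\ell^q}\lesssim\|p_NZg\|_{L^2([0,1]^2)}\lesssim\|w_1p_N\|_{L^2}+\|w_2p_N\|_{L^2}=o(N^{2/q}).
\]
This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{C} S.~Campanato, \emph{Propriet\`a di h\"olderianit\`a di alcune classi di funzioni}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 175--188.

\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{Ga} S.~Z.~Gautam, \emph{A critical-exponent Balian--Low theorem}, Math. Res. Lett. \textbf{15} (2008), 471--483.

\bibitem{Gr} K.~Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.

\bibitem{H} L.~H\"ormander, \emph{Estimates for translation invariant operators in $L^p$ spaces}, Acta Math. \textbf{104} (1960), 93--140.

\bibitem{JL} H.~Jiang and F.~Lin, \emph{Zero set of Sobolev functions with negative power of integrability}, Chinese Ann. Math. Ser. B \textbf{25} (2004), 65--72.

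\bibitem{NO} S.~Nitzan and J.--F.~Olsen, \emph{From exact systems to Riesz bases in the Balian--Low theorem}, J. Fourier Anal. Appl. \textbf{17} (2011), 567--603; arXiv:0906.2302.

\bibitem{N} M.~Northington V, \emph{Uncertainty principles for Fourier multipliers}, arXiv:1907.08812 (2019).

\bibitem{R} W.~Rudin, \emph{Fourier Analysis on Groups}, Interscience, 1962.

\bibitem{S} A.~Schikorra, \emph{A note on zero sets of fractional Sobolev functions with negative power of integrability}, Proc. Amer. Math. Soc. \textbf{143} (2015), 1189--1197; arXiv:1307.5236.

\end{thebibliography}

\end{document}
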